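\documentclass[11pt]{amsart}
\usepackage{amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}

\begin{document}

\title[Symplectic cones and the Gromov norm]{Symplectic cones of four-manifolds, null classes and the Gromov norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find an obstruction to deforming symplectic forms on $4$-manifolds with $b^+>1$ which is not implied by Taubes' inequalities. It bounds the Gromov norm of a class of square zero by its pairing with the canonical class. It follows that Li's conjecture on the symplectic cone fails for continuous families of forms on every compact ball quotient with $p_g>0$, and that the Li--Liu description of the cone of a deformation class does not extend to $b^+=2$. We also disprove a conjecture of Li and Zhang on integrable tamed cones, and prove a corrected version.
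\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a closed, connected, oriented smooth $4$-manifold. Following \cite{LZ}, we write $\Omega_M$ for the space of symplectic forms inducing the orientation, and $cc:\Omega_M\to H^2(M;\mathbb R)$ for the map $\omega\mapsto[\omega]$. Its image $\mathcal C_M$ is the symplectic cone. A path component of $\Omega_M$ is called a deformation class. It has a well defined canonical class $K$. We identify $H^2$ with $H_2$ and set
$$\mathcal P=\{e\mid e^2>0\},\qquad \mathcal P^K=\{e\in\mathcal P\mid K\cdot e>0\},\qquad \mathcal N=\{n\ne0\mid n^2=0\}.$$
Elements of $\mathcal N$ are called null classes.

When $b^+=1$ the cone was determined by Li and Liu \cite{LL1}. In particular, if $M$ is minimal, each deformation class maps onto a component of $\mathcal P$. When $b^+>1$, Taubes \cite{T1,T2} found linear inequalities on $[\omega]$, indexed by the Seiberg--Witten basic classes. The basic problem is whether there are further constraints. For K\"ahler surfaces none are expected.

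\begin{conj}[Li \cite{Li}, see also \cite{DL1}]\label{li}
If $M$ underlies a minimal K\"ahler surface with $p_g>0$ and non-torsion canonical class $K$, then $\mathcal C_M=\mathcal P^K\cup\mathcal P^{-K}$.
\end{conj}

The inclusion $\subset$ follows from \cite{T1,T2,W}. Positive results for torus fibrations and elliptic surfaces are in \cite{DL1,Ha,DL2}. Outside the K\"ahler setting, the cone of $S^1\times Y^3$ is governed by the fibred faces of the Thurston norm \cite{FV}.

In this note we show that there is a further constraint, which appears as the volume tends to zero.

\begin{definition}
A null class $n$ is accessible, with canonical class $K$, if there are a neighborhood $U$ of $n$ and a continuous map $s:U\cap\mathcal P\to\Omega_M$ such that $s(e)$ has cohomology class $e$ and canonical class $K$.
\end{definition}

For example, constant forms show that every null class of $T^4$ is accessible.

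Let $\|\cdot\|$ be the Gromov seminorm on $H_2(M;\mathbb R)$ \cite{G}. A class represented by a map from a closed surface of genus $g\geq1$ has seminorm at most $4g-4$, and a spherical class has seminorm zero. If $M$ has a metric of negative sectional curvature, then $\|\cdot\|$ is a norm.

\begin{theorem}\label{main}
Suppose $b^+(M)\geq2$ and $\|\cdot\|$ is a norm. If $n$ is an accessible null class with canonical class $K$, then
$$\|n\|\leq 4\,K\cdot n.$$
\end{theorem}

Taubes' inequality gives only $0\leq K\cdot n$.

\begin{cor}\label{ball}
Suppose $M$ underlies a K\"ahler surface with $p_g>0$ and has a Riemannian metric of negative sectional curvature. For instance, $M$ may be any compact ball quotient with $p_g>0$. Then $cc$ has no continuous section over $\mathcal P^K$. More precisely, $K^\perp$ contains null classes, and no null class sufficiently close to one of them is accessible.
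\end{cor}

Thus Conjecture \ref{li} is false for families. We have not disproved the conjecture itself: we do not show that any individual class in $\mathcal P^K$ fails to be symplectic.

The families in our argument have dimension $b^+-1$. When $b^+=2$ they are paths, and we obtain a constraint on the image of each deformation class (Theorem \ref{two}). It has the following consequence.

\begin{theorem}\label{example}
There is a minimal symplectic $4$-manifold $M$ with $b^+=2$ and $K^2=8$, whose only basic classes are $\pm K$, such that no finite union of deformation classes has dense image in $\mathcal P^K$.

Consequently, either some class in $\mathcal P^K$ is not symplectic, or $M$ carries two cohomologous symplectic forms which are not diffeomorphic.
\end{theorem}

In section 2 we prove an existence theorem for holomorphic curves in families. As in \cite{LL1}, the curves come from wall crossing and Taubes' convergence theorem. The use of these tools in families is due to Kronheimer \cite{Kr} and Li--Liu \cite{LL2}. Our observation is that, for large multiples of a class, a disc of symplectic forms can replace a sphere of them, and that near a null class the disc can be small. In section 3 we use the fact that the genus of the resulting curves grows only linearly, and prove Theorems \ref{main} and \ref{example}.

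In section 4 we turn to complex structures and prove Corollary \ref{ball}. We also consider the cones $\mathcal K^t_J\supset\mathcal K^c_J$ of classes of symplectic forms which tame $J$, or are compatible with $J$. Let $\mathcal K^t_{Int}(M)$ and $\mathcal K^c_{Int}(M)$ be their unions over all integrable $J$. Li and Zhang \cite{LZ} conjectured that these two unions differ exactly when $M$ underlies a surface of general type with $p_g>0$. In particular, they expected equality for the elliptic surfaces $E(k)$. Equality is known when $b^+=1$ or the Kodaira dimension is zero \cite{LZ,Li,LN}.

\begin{theorem}\label{int}
Suppose $M$ underlies a K\"ahler surface with $p_g>0$, and let $Z=\mathcal K^t_{Int}(M)\setminus\mathcal K^c_{Int}(M)$.
\begin{enumerate}
\item If the surface is of general type, then $Z$ has non-empty interior.
\item If it has Kodaira dimension one, then $Z$ lies in a countable union of proper linear subspaces.
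\item If $M=E(k)$ with $k\geq3$, then $Z$ is non-empty. It contains $S+aF$ for $k/2<a\leq k$, where $S$ and $F$ are the classes of a section and a fibre.
\end{enumerate}
\end{theorem}

Part (1) is essentially due to Dr\u aghici \cite{Dr}. Part (3) disproves the conjecture of \cite{LZ}, and part (2) shows that the predicted equality holds for almost every class.

\tableofcontents

\section{Families of symplectic forms and holomorphic curves}

In sections 2 and 3 we assume $b=b^+(M)\geq2$, and $D$ denotes a closed disc of dimension $b-1$.

\subsection{Surrounding families}

Given an orthogonal splitting $H^2(M;\mathbb R)=H^+\oplus H^-$ into positive and negative definite subspaces, write $e=e^++e^-$ and $|e^\pm|^2=\pm(e^\pm)^2$.

\begin{lemma}\label{light}
Suppose $x^2>0$, $y^2\geq0$ and $y\neq0$. If $x^+$ is a positive multiple of $y^+$, then $x\cdot y>0$.
\end{lemma}

\begin{proof}
We have $x\cdot y\geq|x^+||y^+|-|x^-||y^-|>0$.
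\end{proof}

Let $n\in\mathcal N$, and let $x:D\to\mathcal P$ be continuous with $x_p\cdot n<0$ for all $p\in\partial D$. Consider the map
\begin{equation}\label{period}
D\times[0,R]\longrightarrow H^+,\qquad (p,r)\longmapsto r\,x_p^+-n^+ .
\end{equation}
For large $R$ it has no zeros on the boundary of its domain. This is clear for $r=0$ and $r=R$, and follows from Lemma \ref{light} for $p\in\partial D$.

\begin{definition}
The family $x$ surrounds $n$ if $x_p\cdot n<0$ on $\partial D$ and, for large $R$, the map $\partial(D\times[0,R])\to H^+\setminus\{0\}$ given by \eqref{period} has odd degree. A family of symplectic forms surrounds $n$ if its classes do.
\end{definition}

The space of splittings is contractible. Hence the condition does not depend on the splitting, and may be tested with a splitting which varies continuously with $p$. It is open in $x$ and in $n$, and is unchanged when $n$ is multiplied by a positive number.

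\begin{lemma}\label{small}
For every $n\in\mathcal N$ and every neighborhood $U$ of $n$, some family in $U\cap\mathcal P$ surrounds $n$.
\end{lemma}

\begin{proof}
Normalize so that $|n^+|=|n^-|=1$. For small $\epsilon>0$ take
$$D=\{p\in H^+\mid |p|=1,\ p\cdot n^+\geq1-2\epsilon\},\qquad x_p=p+(1-\epsilon)n^-.$$
Then $x_p\in U\cap\mathcal P$, and $x_p\cdot n=-\epsilon$ on $\partial D$. The map \eqref{period} is $(p,r)\mapsto rp-n^+$. It has exactly one zero, which is non-degenerate.
\end{proof}

\subsection{The Seiberg--Witten equations in families}

Let $(\omega_p,J_p)$, $p\in D$, be a smooth family of symplectic forms and compatible almost complex structures. Let $g_p$ be the associated metrics and $K$ the canonical class. Given $A\in H^2(M;\mathbb Z)$, twist the canonical spin$^c$ structure by a Hermitian line bundle $E$ with $c_1(E)=A$. With Taubes' perturbation, the Seiberg--Witten equations for a unitary connection $a$ on $E$ and $(\alpha,\beta)\in\Omega^{0}(E)\oplus\Omega^{0,2}(E)$ are
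\begin{equation}\label{sw}
\bar\partial_a\alpha+\bar\partial_a^*\beta=0,\qquad 2F_a^{0,2}=\bar\alpha\beta,\qquad 2i\Lambda F_a=r-|\alpha|^2+|\beta|^2.
\end{equation}
They depend on $(p,r)\in D\times[0,\infty)$. The complex index of the Dirac operator is
$$d(A)=\tfrac12(A^2-K\cdot A)+\tfrac18(K^2-\sigma(M)).$$
A solution with $\alpha=\beta=0$ exists exactly at the zeros of
$$w_A(p,r)=r[\omega_p]-8\pi A^{+_p}\in H^+_{g_p}.$$
Here $H^+_{g_p}$ is the space of self-dual harmonic forms and $A^{+_p}$ is the projection of $A$ to it.

We use two known results. The first is a special case of the family wall crossing formula.

\begin{theorem}[\cite{LL2}]\label{wall}
Let $Q=D\times[0,R]$. Suppose that $d(A)\geq1$, and that $w_A$ is nowhere zero on $\partial Q$ and has odd degree there. Then \eqref{sw} has a solution at some point of $\partial Q$.
\end{theorem}

We recall the reason, which shows that no assumption on $b_1$ is needed. Fix a reference connection, and consider only connections differing from it by a coclosed form orthogonal to the harmonic forms. The residual gauge group is $U(1)$. Suppose there are no solutions over $\partial Q$. After a small equivariant perturbation, the moduli space over $Q$, with neighborhoods of the reducible points removed, is a compact manifold. Its boundary is an odd number of copies of $\mathbb{CP}^{d(A)-1}$. It carries a line bundle which restricts to the Hopf bundle on each copy. Evaluating $c_1^{d(A)-1}$ on the boundary modulo $2$ gives a contradiction.

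By a $J$-curve in the class $A$ we mean a finite sum $\sum k_iC_i$ representing $A$, where the $C_i$ are distinct irreducible $J$-holomorphic curves and the $k_i$ are positive integers.

\begin{theorem}[\cite{T3}]\label{taubes}
Suppose \eqref{sw} has solutions at $(p_j,r_j)$, where $p_j\to p$ and $r_j\to\infty$. Then there is a $J_p$-curve in the class $A$.
\end{theorem}

This is stated in \cite{T3} for constant $p_j$. The estimates are uniform over compact families, and the theorem is used in that form in \cite{Kr}.

We also need two vanishing statements, with constants independent of $A$. The first is the estimate of \cite{T2}.

\begin{lemma}\label{vanish}
There are constants $r_0,C_0>0$, depending only on the family, such that every solution of \eqref{sw} has the following properties.
\begin{enumerate}
\item If $r\geq r_0$, then $A\cdot[\omega_p]\geq0$.
\item If $0\leq r\leq r_0$, then $|A^{+_p}|\leq C_0$.
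\end{enumerate}
\end{lemma}

\begin{proof}
We have $\bar\partial_a^2\alpha=F_a^{0,2}\alpha+\nu(\nabla_a\alpha)$, where $\nu$ is a multiple of the Nijenhuis tensor. Choose $C$ with $|\nu|\leq C$ for all $p$. Apply $\bar\partial_a$ to the first equation of \eqref{sw} and pair with $\beta$. This gives
$$\int|\bar\partial_a\alpha|^2+\frac12\int|\alpha|^2|\beta|^2\leq\frac12\int|\nabla_a\alpha|^2+\frac{C^2}2\int|\beta|^2.$$
Since $\omega_p$ is closed, $2\int|\bar\partial_a\alpha|^2=\int|\nabla_a\alpha|^2-\int i\Lambda F_a\,|\alpha|^2$. Hence
$$-\int i\Lambda F_a\,|\alpha|^2+\int|\alpha|^2|\beta|^2\leq C^2\int|\beta|^2.$$
Add the identity $r\int i\Lambda F_a=2\pi r\,A\cdot[\omega_p]$ and substitute the third equation of \eqref{sw}. We obtain
$$\frac12\int(r-|\alpha|^2)^2+\frac12\int|\alpha|^2|\beta|^2+\Big(\frac r2-C^2\Big)\int|\beta|^2\leq2\pi r\,A\cdot[\omega_p].$$
So (1) holds with $r_0=2C^2+1$.

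For $r\leq r_0$ the metrics and perturbations range over a compact set which does not depend on $E$. The usual maximum principle \cite{KM} bounds $|\alpha|^2+|\beta|^2$ in terms of the scalar curvature and the perturbation. Thus $F_a^+$ is uniformly bounded. The harmonic part of $iF_a^+$ is $2\pi A^{+_p}$, so (2) follows.
\end{proof}

\subsection{Existence of curves}

\begin{theorem}\label{curves}
Suppose the family $\omega_p$ surrounds $n\in\mathcal N$. Let $A_N$ be integral classes with
$$A_N/N\to n,\qquad A_N^2-K\cdot A_N\to+\infty.$$
Then for every large $N$ there are $p\in D$ and a $J_p$-curve in the class $A_N$.
\end{theorem}

\begin{proof}
For large $N$ the class $A=A_N$ satisfies
$$d(A)\geq1,\qquad |A^{+_p}|>C_0\ \hbox{ for }p\in D,\qquad A\cdot[\omega_p]<0\ \hbox{ for }p\in\partial D.$$
By Lemma \ref{vanish}, there are no solutions over $D\times\{0\}$ or $\partial D\times[0,\infty)$.

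Next, $w_A(p,8\pi Nr)/(8\pi N)=r[\omega_p]-(A/N)^{+_p}$. As $N\to\infty$ this converges uniformly to the map \eqref{period}, formed with the splittings given by the metrics $g_p$. That map is bounded away from zero on $D\times\{0\}$ and on $\partial D\times[0,\infty)$. So if $N$ is large, $w_A$ has odd degree on $\partial(D\times[0,R])$ for all large $R$.

Fix such an $N$. By Theorem \ref{wall}, for every large $R$ there is a solution over $D\times\{R\}$. Let $R\to\infty$, pass to a subsequence along which $p$ converges, and apply Theorem \ref{taubes}.
\end{proof}

\section{Null classes versus genus}

\subsection{The basic inequality}

\begin{lemma}\label{dense}
No hyperplane contains a non-empty open subset of $\mathcal N$. For every $n\in\mathcal N$ there are primitive integral null classes $m_j$ and numbers $t_j\to\infty$ with $m_j/t_j\to n$.
\end{lemma}

\begin{proof}
If $\mathcal N$ is non-empty, it is a hypersurface of dimension at least $2$, with tangent space $n^\perp$ at $n$. An open subset lying in a hyperplane $B^\perp$ would consist of multiples of $B$, which is impossible.

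An indefinite unimodular lattice contains a null vector $v$. The map $y\mapsto2(v\cdot y)y-y^2v$ sends rational classes to rational classes of square zero, and sends $n\in\mathcal N$ to $2(v\cdot n)n$. So rational null rays are dense among the null rays outside $v^\perp$, and hence among all null rays. Take distinct rational null rays converging to the ray of $n$, and let $m_j$ be their primitive vectors.
\end{proof}

\begin{prop}\label{basic}
Let $(\omega_p,J_p)$ be a family as in section 2 which surrounds $n\in\mathcal N$. Let $\phi$ be a seminorm on $H^2(M;\mathbb R)$, let $c\geq0$, and let $\mathcal E$ be a finite set of classes which pair positively with $n$. Suppose that the class $B$ of every irreducible $J_p$-curve, $p\in D$, satisfies
\begin{enumerate}
\item $B^2\geq0$ or $B\in\mathcal E$, and
\item $\phi(B)\leq c\,B^2+K\cdot B$.
\end{enumerate}
Then $\phi(n)\leq(c+1)\,K\cdot n$.
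\end{prop}

\begin{proof}
Let $m=m_j$ be as in Lemma \ref{dense}. For large $j$, the family surrounds $m$ and $m$ is positive on $\mathcal E$. Since $m$ is primitive and the lattice is unimodular, there is an integral class $u$ with
$$2\,m\cdot u-K\cdot m\in\{1,2\}.$$
Put $A_N=Nm+u$. Then $A_N^2=2N\,m\cdot u+u^2$, so $A_N^2-K\cdot A_N\to+\infty$. For large $N$, the class $A_N$ is positive on $\mathcal E$, and Theorem \ref{curves} gives a $J_p$-curve $\sum k_iC_i$ in this class. Let $B_i=[C_i]$.

We claim that $B_i^2\leq A_N\cdot B_i$ for each $i$. If $B_i^2\geq0$, positivity of intersections gives $A_N\cdot B_i\geq k_iB_i^2\geq B_i^2$. If $B_i^2<0$, then $B_i\in\mathcal E$, so $A_N\cdot B_i>0$. Therefore
$$\phi(A_N)\leq\sum k_i\,\phi(B_i)\leq\sum k_i\,(c\,A_N\cdot B_i+K\cdot B_i)=c\,A_N^2+K\cdot A_N.$$
Divide by $N$ and let $N\to\infty$. We get
$$\phi(m)\leq2c\,m\cdot u+K\cdot m\leq(c+1)\,K\cdot m+2c.$$
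Now divide by $t_j$ and let $j\to\infty$.
\end{proof}

To verify the hypotheses we use two standard facts \cite{MS}. Consider an irreducible $J_p$-curve of class $B$ whose normalization has genus $g$. First, the adjunction formula gives
\begin{equation}\label{adj}
2g-2\leq B^2+K\cdot B,
\end{equation}
with equality exactly when the curve is embedded. Smoothing the singularities gives a connected embedded surface in the class $B$, of genus $\hat g\geq g$, with $2\hat g-2=B^2+K\cdot B$. Second, if the compatible family $J_p$ is generic, the parametrized moduli space containing the curve has non-negative dimension. That is,
\begin{equation}\label{index}
2(g-1-K\cdot B)+b-1\geq0.
\end{equation}
Together these give
\begin{equation}\label{neg}
g-1\leq B^2+\tfrac12(b-1).
\end{equation}

\subsection{The Gromov norm}

We are ready to prove Theorem \ref{main}.

\begin{proof}
Since $\|\cdot\|$ is a norm, the set $\mathcal B$ of non-zero lattice points $B\in H^2(M;\mathbb R)$ with $\|B\|\leq2b$ is finite. The accessible null classes with canonical class $K$ form an open subset of $\mathcal N$, and the desired inequality is a closed condition. So by Lemma \ref{dense} we may assume that $n\cdot B\neq0$ for all $B\in\mathcal B$. Shrink $U$ so that each $B\in\mathcal B$ has constant sign on $U$. Put
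$$\mathcal E=\{B\in\mathcal B\mid n\cdot B>0\}.$$

Compose the family of Lemma \ref{small} with the section $s$, and approximate the result by a smooth family. We obtain symplectic forms $\omega_p$, with classes in $U$, which surround $n$. Choose a generic compatible family $J_p$.

Consider an irreducible $J_p$-curve of class $B$ and genus $g$. Its area is positive, so $B\neq0$ and $\|B\|>0$. Hence $g\geq2$, and by \eqref{adj},
$$\tfrac12\|B\|\leq2g-2\leq B^2+K\cdot B.$$
If $B^2<0$, then \eqref{neg} gives $\|B\|\leq2b$. As $[\omega_p]\in U$ and $[\omega_p]\cdot B>0$, it follows that $B\in\mathcal E$. Now apply Proposition \ref{basic} with $\phi=\frac12\|\cdot\|$ and $c=1$.
\end{proof}

\subsection{Manifolds with $b^+=2$}

\subsubsection{The cone of a deformation class}

In this case neither a section nor a hypothesis on $\|\cdot\|$ is needed.

\begin{theorem}\label{two}
Suppose $b^+(M)=2$ and $M$ contains no smoothly embedded sphere of square $-1$. Let $\mathcal D$ be a deformation class with non-torsion canonical class $K$. Suppose the closure of $cc(\mathcal D)$ contains a neighborhood of $n$ in $\mathcal N$. Then
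$$\|n\|\leq4\,K\cdot n.$$
Suppose in addition that $b^-(M)\geq2$, and that $M$ with the opposite orientation has a symplectic form with canonical class $\bar K$. Then
$$|\bar K\cdot n|\leq3\,K\cdot n.$$
\end{theorem}

\begin{proof}
By \cite{T1,T3}, the class $K$ is represented by a $J$-curve for every $J$ compatible with a form in $\mathcal D$. Moreover $K^2\geq0$ and $cc(\mathcal D)\subset\mathcal P^K$. In particular $K\cdot n\geq0$. By Lemma \ref{dense} and continuity we may assume $K\cdot n>0$. Normalize so that $|n^+|=|n^-|=1$.

We first find a surrounding path. Let $\rho$ be the ray spanned by $-K^+$ in the plane $H^+$. If $n^+$ lay on $\rho$, we would have $K\cdot n\leq-|K^+|+|K^-|\leq0$. So there is a short arc of the unit circle, centered at $n^+$, which misses $\rho$. Let $v_0,v_1$ be its endpoints. The null classes $v_i+n^-$ lie in the closure of $cc(\mathcal D)$, and
$$(v_i+n^-)\cdot n=v_i\cdot n^+-1<0.$$
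Choose $\omega_0,\omega_1\in\mathcal D$ with classes very close to $v_0+n^-$ and $v_1+n^-$. Join them by a smooth path $\omega_p$ in $\mathcal D$. By Lemma \ref{light} with $y=-K$, the path $[\omega_p]^+$ stays in $H^+\setminus\rho$. Its endpoints lie on opposite sides of the ray spanned by $n^+$, so its intersection number with that ray is odd. Hence $\omega_p$ surrounds $n$.

Choose a generic compatible path $J_p$, and consider an irreducible $J_p$-curve of class $B$ and genus $g$. Since $b=2$, \eqref{index} and \eqref{neg} give
$$K\cdot B\leq g-1\leq B^2.$$
If $B^2<0$, then $g=0$, $B^2=-1$, and equality holds in \eqref{adj}. This is excluded by hypothesis. So $B^2\geq0$. As $K$ is represented by a $J_p$-curve, positivity of intersections gives $K\cdot B\geq0$, and hence $g\geq1$. Thus $\frac12\|B\|\leq B^2+K\cdot B$. The first inequality follows from Proposition \ref{basic}, with $\mathcal E$ empty.

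For the second inequality, note that $M$ with the opposite orientation is of Seiberg--Witten simple type and has $\bar K$ as a basic class \cite{T1,T3}. In that orientation the smoothed curve has square $-B^2\leq0$ and genus $\hat g\geq1$. The adjunction inequality holds for such surfaces (\cite{KM} for square zero, \cite{OS} for negative square). It reads
$$|\bar K\cdot B|-B^2\leq2\hat g-2=B^2+K\cdot B.$$
Apply Proposition \ref{basic} with $\phi(e)=|\bar K\cdot e|$ and $c=2$.
\end{proof}

\subsubsection{An example}

We now prove Theorem \ref{example}. The manifold is the next to last stage in a construction of Fintushel, Park and Stern \cite{FPS}.

\begin{proof}
Let $X=\Sigma_1\times\Sigma_2$, where both factors have genus two. Let $a_1,b_1,a_2,b_2$ and $c_1,d_1,c_2,d_2$ be standard systems of simple closed curves on the two factors. Consider the tori
$$\underline{a_1}\times c_1,\quad \underline{b_1}\times c_1,\quad \underline{a_2}\times c_2,\quad \underline{b_2}\times c_2,\quad a_2\times\underline{c_1},\quad a_2\times\underline{d_1},\quad a_1\times\underline{c_2},$$
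together with $T=a_1\times d_2$. Each occurrence of a curve stands for a different parallel copy. These eight tori are disjoint. Interchanging $a_i$ with $b_i$ and $c_j$ with $d_j$ gives for each of them a dual torus, which meets it once and misses the other seven. Let $T^*$ be the dual of $T$, oriented so that $T\cdot T^*=1$.

Let $\eta_i$ be an area form on $\Sigma_i$. All these tori are Lagrangian for both $\eta_1+\eta_2$ and $\eta_1-\eta_2$, and in both cases the Lagrangian framing is the product framing. Let $M$ be obtained by Luttinger surgery \cite{ADK} with coefficient $\pm1$ on the first seven tori, along the underlined curves. Then $M$ is symplectic with either orientation. Let $K$ and $\bar K$ be the two canonical classes.

The dual tori show that the meridians are null-homologous in the complement of the seven tori. So the surgeries kill exactly the seven underlined classes, and $H_1(M;\mathbb Z)=\mathbb Z$. The Euler number is still $4$ and the signature is still $0$. Hence $b^+=b^-=2$. The surfaces $\Sigma_1,\Sigma_2,T,T^*$ survive in $M$ and span two orthogonal hyperbolic planes, so they form a basis of the intersection lattice. The lattice is even, so there are no spheres of square $-1$.

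Both $K$ and $\bar K$ vanish on $T$ and $T^*$. By the adjunction formula, $K$ takes the values $2,2$ on $\Sigma_1,\Sigma_2$, and $\bar K$ takes the values $2,-2$. In particular $K=2\Sigma_1+2\Sigma_2$ and $K^2=8$. By the adjunction inequality, every basic class has the form $x\Sigma_1+y\Sigma_2$ with $|x|,|y|\leq2$. Its square is at least $8$, so it is $\pm K$. Thus every deformation class has canonical class $\pm K$, and its image lies in $\mathcal P^{\pm K}$ accordingly.

Now consider
$$W=\{n\in\mathcal N\mid 0<3\,K\cdot n<|\bar K\cdot n|\}.$$
This set is open in $\mathcal N$ and lies in the closure of $\mathcal P^K$. It is non-empty, because $n=3\Sigma_1-2\Sigma_2+6T+T^*$ has $n^2=0$, $K\cdot n=2$ and $|\bar K\cdot n|=10$. By Theorem \ref{two}, the closure of the image of any deformation class meets $W$ in a nowhere dense set. Finitely many such sets cannot cover $W$. This proves the first statement.

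Finally, suppose that every class in $\mathcal P^K$ is symplectic, and that cohomologous symplectic forms on $M$ are always diffeomorphic. Let $\mathcal D,\mathcal D'$ be deformation classes whose images meet. The images are open, so they share a class $e$ whose coordinates in an integral basis are linearly independent over $\mathbb Q$. Some diffeomorphism carries a form of class $e$ in $\mathcal D$ to one in $\mathcal D'$. It fixes $e$, so it acts trivially on $H^2(M;\mathbb R)$. Therefore $cc(\mathcal D)=cc(\mathcal D')$. Thus the images of the deformation classes with canonical class $K$ partition $\mathcal P^K$ into open sets. But $\mathcal P^K$ is star-shaped about $K$, hence connected. So one deformation class maps onto $\mathcal P^K$, contradicting the first statement.
\end{proof}

\section{Complex structures}

\subsection{Negatively curved K\"ahler surfaces}

We start with the proof of Corollary \ref{ball}.

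\begin{proof}
Scale the metric so that its curvature is at most $-1$. Straight triangles then have area at most $\pi$. So $|\int_h\eta|\leq\pi\sup|\eta|\,\|h\|$ for every closed $2$-form $\eta$ and every $h\in H_2(M;\mathbb R)$. Hence $\|\cdot\|$ is a norm.

It follows that the surface contains no rational or elliptic curve and is not a torus. It is aspherical, so it is not a K3 surface. By the classification of surfaces \cite{BHPV}, it is minimal of general type, and $K^2>0$. We have $b^+=2p_g+1\geq3$. Also $b^->0$, since otherwise the Miyaoka--Yau inequality $3\sigma\leq\chi$ would give $b_2\leq1$.

Thus $K^\perp$ is indefinite and contains a null class $n_0$. Every null class $n$ near $n_0$ satisfies $\|n\|>4|K\cdot n|$. Every symplectic form on $M$ has canonical class $\pm K$ \cite{T1,W}. By Theorem \ref{main}, no such $n$ is accessible.

Since $K$ is not proportional to $n_0$, the function $n\mapsto K\cdot n$ on $\mathcal N$ has non-zero differential at $n_0$. So some of these classes have $K\cdot n>0$. A continuous section over $\mathcal P^K$ would make them accessible.
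\end{proof}

\subsection{Integrable tamed and compatible cones}

We use the following facts.
\begin{itemize}
\item A compact complex surface with $b_1$ even is K\"ahler. A real $(1,1)$-class on it is K\"ahler if it has positive square, is positive on every curve, and pairs positively with some K\"ahler class \cite{B,La}.
\item If $\omega$ is a K\"ahler form and $\Theta$ is a holomorphic $2$-form, then $\omega+\mathrm{Re}\,\Theta$ tames the complex structure (see \cite{LZ}).
\item If $M$ underlies a K\"ahler surface with $p_g>0$, then all complex structures on $M$ have the same Kodaira dimension, and either all or none are minimal. The pull-back $K_0$ of the canonical class of the minimal model is the same for all of them, up to sign \cite{FM}.
\end{itemize}

\subsubsection{Twisting an elliptic surface}

The following is a differential-geometric form of Kodaira's twisting construction (see \cite{BHPV}).

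Let $\pi:(M,J)\to C$ be a K\"ahler elliptic surface with fibre class $F$ and $p_g>0$. Let $V$ be its space of holomorphic $2$-forms. Over a small disc $\Delta$ of regular values, with coordinate $t$, the surface is $(\Delta\times\mathbb C)/(\mathbb Z+\tau(t)\mathbb Z)$. Let $z$ be the coordinate on $\mathbb C$. For a compactly supported smooth function $\lambda:\Delta\to\mathbb C$, let $J_\lambda$ agree with $J$ outside $\pi^{-1}(\Delta)$ and have $(1,0)$-forms
$$dt,\qquad dz+\lambda\,d\bar t$$
over $\Delta$. The span of these forms is invariant under the lattice, and their wedge product is closed. So $J_\lambda$ is well defined and integrable. It is K\"ahler, since $b_1$ is even. The map $\pi$ is $J_\lambda$-holomorphic, with the same fibres as before.

Each $\Theta\in V$ equals $h(t)\,dt\wedge dz$ over $\Delta$. The form $\Theta+\pi^*(h\lambda\,dt\wedge d\bar t)$ is closed and of type $(2,0)$ for $J_\lambda$, hence holomorphic. Its class is
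\begin{equation}\label{twist}
[\Theta]+\ell_\lambda(\Theta)F,\qquad \ell_\lambda(\Theta)=\int_\Delta h\lambda\,dt\wedge d\bar t.
\end{equation}
Since $p_g=(b^+-1)/2$ is unchanged, these classes fill out $H^{2,0}$ of $J_\lambda$. The map $\Theta\mapsto h$ is injective, so every element of $V^*$ is $\ell_\lambda$ for some $\lambda$.

For a real class $e$ with $e\cdot F>0$, define $\ell(e)\in V^*$ by
$$\ell(e)(\Theta)=-\frac{e\cdot[\Theta]}{e\cdot F}.$$
By \eqref{twist}, $e$ is of type $(1,1)$ for $J_\lambda$ exactly when $\ell_\lambda=\ell(e)$. Let $\Gamma\subset V^*$ be the countable set of values $\ell(B)$, for integral $B$ with $B\cdot F>0$.

\begin{lemma}\label{kahler}
Suppose $\ell_\lambda\notin\Gamma$. Let $e$ be a real $(1,1)$-class for $J_\lambda$ which has positive square and is positive on all components of fibres. Then $e$ is K\"ahler for $J_\lambda$.
\end{lemma}

\begin{proof}
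An irreducible curve not contained in a fibre would have an integral $(1,1)$-class $B$ with $B\cdot F>0$, forcing $\ell_\lambda\in\Gamma$. So $e$ is positive on all curves. As $F^2=0$, and both $e$ and the K\"ahler classes pair positively with $F$, they lie in the same component of the positive cone in $H^{1,1}$. So $e$ pairs positively with the K\"ahler classes.
\end{proof}

\subsubsection{Comparing the two cones}

We finish with the proof of Theorem \ref{int}.

\begin{proof}
(1) This is the argument of \cite{Dr}; see also \cite{LN}. The class $K_0$ has positive square and is of type $(1,1)$ for every complex structure on $M$. By the Hodge index theorem, every $e\in\mathcal K^c_{Int}(M)$ satisfies $(K_0\cdot e)^2\geq K_0^2\,e^2$. If $\Theta\neq0$ and $s$ is large, the taming class $[\omega+s\,\mathrm{Re}\,\Theta]$ violates this inequality. So do all nearby classes, and they are also taming classes.

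(2) The sets $\mathcal K^t_J$ are open, so countably many of them cover $\mathcal K^t_{Int}(M)$. It therefore suffices to treat one complex structure $J$, which is elliptic. Let $e\in\mathcal K^t_J$. Then $e$ has positive square and is positive on all components of fibres. Choose $\lambda$ with $\ell_\lambda=\ell(e)$. By Lemma \ref{kahler}, $e$ is K\"ahler for $J_\lambda$ unless $\ell(e)\in\Gamma$. For each $\gamma\in\Gamma$, the classes with $\ell(e)=\gamma$ lie in a subspace of codimension $2p_g$.

(3) On $E(k)$ we have
$$S^2=-k,\qquad S\cdot F=1,\qquad K=(k-2)F,\qquad \chi(\mathcal O)=k.$$
Let $e=S+aF$ with $k/2<a\leq k$. Then $e^2=2a-k>0$ and $e\cdot F=1$.

Choose an elliptic complex structure $J$ with irreducible fibres and a section in the class $S$. Then $e$ is of type $(1,1)$ for $J$. Choose $\lambda$ so that $\ell_\lambda$ is small and not in $\Gamma$. By \eqref{twist}, the $(1,1)$-part $e'$ of $e$ for $J_\lambda$ is close to $e$. So $(e')^2>0$ and $e'\cdot F>0$, and $e'$ is K\"ahler by Lemma \ref{kahler}. The difference $e-e'$ is the class of the real part of a holomorphic $2$-form. Hence $e\in\mathcal K^t_{J_\lambda}$.

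Suppose $e$ were K\"ahler for some complex structure $J'$. Then $J'$ is minimal, with canonical class $K'=\pm(k-2)F$. As $K'$ is effective, $e\cdot K'>0$, so the sign is positive. Thus $F$ is of type $(1,1)$ for $J'$, and so is $S=e-aF$. Let $L$ be a holomorphic line bundle with $c_1(L)=S$. By Riemann--Roch,
$$\chi(L)=k+\tfrac12(S^2-K'\cdot S)=1.$$
The class $K'$ is nef and $(K'-S)\cdot K'=-(k-2)<0$. So $H^2(L)=0$ by Serre duality, and $L$ has a non-zero section. This forces $e\cdot S>0$, whereas $e\cdot S=a-k\leq0$. Hence $e\notin\mathcal K^c_{Int}(E(k))$.
\end{proof}

\end{document}
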